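\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathsf{H}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ecc}{\mathfrak{e}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title[Matrix Bernstein inequalities for inhomogeneous chains]{Matrix Bernstein inequalities with the exact variance for time-inhomogeneous Markov chains}
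\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Bernstein inequality for sums of Lipschitz Hermitian observables of a time-inhomogeneous Markov chain with positive Ollivier--Ricci curvature on a bounded space. The variance in the bound is the true variance of the sum, and the leading constant and dimensional factor are the same as for independent matrices. Curvature and diameter enter only the linear term, with the optimal order. This strengthens the Hoeffding-type bounds of Zanetti, whose constants and assumptions we also improve. Under an inhomogeneous spectral gap we obtain the true variance up to a factor $1+\epsilon$. As an application, we shorten the averaging window needed by the Elo rating system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a sum $S$ of independent centred $m\times m$ Hermitian matrices of norm at most $R$, the matrix Bernstein inequality \cite{Tro12} bounds $\Pbb(\lmax(S)\ge r)$ by $m\exp(-r^2/(2\|\E S^2\|+2Rr/3))$. Its strength is that the Gaussian part of the tail is governed by the actual variance of $S$. Beginning with \cite{GLSS,NSW}, matrix concentration has been extended to summands driven by a Markov chain, usually with a worst-case proxy in place of this variance.

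Zanetti \cite{Zan} recently treated time-inhomogeneous chains. Suppose the chain $(X_t)$ lives on a space of diameter $D$ and has curvature $\kappa$ in the sense of Ollivier \cite{Oll}. Let $F_t$ be $L$-Lipschitz Hermitian observables and $S=\sum_{t=1}^n(F_t(X_t)-\E F_t(X_t))$. The main theorem of \cite{Zan} states that
\begin{equation}\label{eq:zan}
\Pbb(\lmax(S)\ge r)\le m^{2-\pi/4}\exp\Big(-\frac{r^2}{2nw^2}\Big),\qquad w^2=\frac{192}{\pi^2}\frac{L^2D^2}{\kappa}.
\end{equation}
This proxy has the right order in the worst case. It is far too large when the chain stays in a small part of the space, or when different summands act on different subspaces.

Our main result is that, under the same assumptions, no proxy is needed:
\begin{equation}\label{eq:main}
\Pbb(\lmax(S)\ge r)\le m\exp\Big(-\frac{r^2}{2\big(\|\E S^2\|+400\,LD\kappa^{-1}r\big)}\Big)\qquad\text{for all }r\ge0.
\end{equation}
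If the observables have oscillation at most $\Delta\le LD$, then $LD$ improves to $\Delta(1+\log\frac{LD}{\Delta})$. The factor $m$ can be replaced by twice the intrinsic dimension of $\E S^2$. The leading constant is optimal, and the linear term is optimal up to the value $400$.

To prove \eqref{eq:main}, we write $S$ as a martingale along blocks of time and show that its predictable quadratic variation concentrates around $\E S^2$. This needs a Chernoff bound for positive semidefinite observables in terms of their \emph{mean} alone. The difficulty is that Wasserstein contraction gives additive errors, whereas we need errors relative to the mean. We obtain them from a new estimate on the Hessian of the trace exponential (Lemma~\ref{lem:hess}).

A separate argument gives \eqref{eq:zan} with prefactor $m$ and $w^2=(2-\kappa)L^2D^2/\kappa$, which is an improvement for all values of the parameters. We also consider the second regime of \cite{Zan}, where the chain has a spectral gap in the sense of Saloff-Coste and Z\'u\~niga \cite{SCZ}. There we prove the analogue of \eqref{eq:main} with variance $(1+\epsilon)\|\E S^2\|$, at the cost of a factor $\log(2/\epsilon)$ in the linear term. We end with an application to Elo ratings.

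\medskip
\textbf{Additional related work.}
For scalar observables of homogeneous chains, Bernstein inequalities with the asymptotic variance appear in \cite{Pau,Lem}; see \cite{JO} for scalar bounds under positive curvature. The closest matrix result is due to Peng, Xin and Zhang \cite{PXZ}. They obtain the long-run variance, up to a universal constant, for homogeneous uniformly ergodic chains, and remark without proof that their method extends to Wasserstein ergodicity. Our use of a martingale along blocks follows theirs. They control the quadratic variation through a spectral gap, which positive curvature does not provide.

Van Werde and Sanders \cite{VWS} allow inhomogeneous chains and have $\|\E S^2\|$ in the leading term, but they need the much stronger $\psi$-mixing condition and incur an additional error term. Their free-probabilistic bounds can remove the dimensional logarithm and are not implied by ours. The inequalities for geometrically mixing matrices in \cite{BMY,HL} use a variance proxy and lose powers of $\log n$.

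For homogeneous chains with a spectral gap, Neeman, Shi and Ward \cite{NSW} prove a Bernstein inequality in which the norms of the individual variances are summed, and ask for a better proxy. Kachaiev \cite{Kac} gives a short proof of their Hoeffding inequality through a resolvent criterion. He also reports that Song \cite{Song} has obtained its sharp form, with prefactor $m$, from the trace inequality of \cite{SBT}. Proposition~\ref{prop:gap} uses these same tools. What we add there is a matrix-valued compensator, which moves the sum inside the norm.

\section{Preliminaries}

\subsection{Notation}
The chain $(X_t)_{t\ge0}$ takes values in $\Omega$, its step from time $t-1$ to time $t$ has kernel $P_t$, and $\mu_t$ is the law of $X_t$. We write $P_{s:t}=P_s\cdots P_t$, an empty product being the identity. Kernels act entrywise on matrix-valued functions. The Hermitian $m\times m$ matrices form the set $\Hm$, ordered by $\preceq$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_{\mathrm F}$, and $\|\cdot\|_\infty$ and $\Lip(\cdot)$ refer to the operator norm. Functions are measurable and random matrices are bounded. Given $F_1,\dots,F_n\colon\Omega\to\Hm$, we set
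\[
\widetilde F_t=F_t-\mu_t(F_t),\qquad Y_t=\widetilde F_t(X_t),\qquad S=\sum_{t=1}^nY_t,\qquad \Sigma=\E S^2 .
\]

As in \cite{Zan}, we use three elementary facts without comment. If $\Lip(Pf)\le a\Lip(f)$ for real $f$, then the same holds for complex matrix-valued $F$, as one sees by testing with $\operatorname{Re}\langle u,Fu'\rangle$. If $\mu(F)=0$, then $\|F(x)\|\le\Lip(F)\int d(x,y)\mu(dy)$. Finally, $\Lip(FG)\le\|F\|_\infty\Lip(G)+\Lip(F)\|G\|_\infty$.

\subsection{Proof outline and preliminary results}
Let $\cC$ be the class of random Hermitian matrices $Z$ such that
\[
\E\tr e^{H+Z}\le\tr e^H\qquad\text{for every deterministic }H\in\Hm.
\]
The following properties are standard \cite{Tro12,Tro15}.
\begin{itemize}
\item[(C1)] $\cC$ is convex, and $Z'\preceq Z\in\cC$ implies $Z'\in\cC$. This is because $\tr\exp$ is convex and monotone.
\item[(C2)] If $(Z_j)$ is adapted to $(\cF_j)$ and each $Z_j$ is in $\cC$ conditionally on $\cF_{j-1}$, then $\sum_jZ_j\in\cC$.
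\item[(C3)] By Lieb's theorem, $Z-\log\E e^Z\in\cC$. Hence $W-2\E W\in\cC$ if $0\preceq W\preceq I$. Likewise, if $\E\zeta=0$, $\|\zeta\|\le R$ and $0\le\theta<3/R$, then $\theta\zeta-\frac{\theta^2}{2(1-R\theta/3)}\E\zeta^2\in\cC$.
\end{itemize}

\begin{definition}
Let $V\succeq0$ and $c\ge0$. A centred random matrix $Z$ is \emph{$(V,c)$-sub-gamma} if $\theta Z-\frac{\theta^2}{2(1-c\theta)}V\in\cC$ for all $\theta\ge0$ with $c\theta<1$. Equivalently, for such $\theta$,
\[
\E\tr\exp(H+\theta Z)\le\tr\exp\Big(H+\frac{\theta^2}{2(1-c\theta)}V\Big)\qquad\text{for all }H\in\Hm.
\]
\end{definition}

By (C1), this property persists when $V$ or $c$ is increased. It gives tail bounds by the usual arguments; the dimension-free one is due to Minsker \cite{Min}.

\begin{lemma}\label{lem:tail}
If $Z$ is $(V,c)$-sub-gamma and $V\ne0$, then for all $r\ge0$,
\[
\Pbb(\lmax(Z)\ge r)\le\min\Big\{m,\frac{2\tr V}{\|V\|}\Big\}\exp\Big(-\frac{r^2}{2(\|V\|+cr)}\Big).
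\]
\end{lemma}

The next two lemmas need no independence. The second reduces an inequality with the exact variance to a cruder inequality for the quadratic variation.

\begin{lemma}\label{lem:sum}
Let $Z_i$ be $(V_i,c_i)$-sub-gamma, and let $p_i>0$ sum to one. Then $\sum_iZ_i$ is $(\sum_iV_i/p_i,\sum_ic_i)$-sub-gamma.
\end{lemma}

\begin{lemma}\label{lem:boot}
Let $M=\sum_j\zeta_j$, where $(\zeta_j)$ is adapted, $\E[\zeta_j\mid\cF_{j-1}]=0$ and $\|\zeta_j\|\le R$. Put $A=\sum_j\E[\zeta_j^2\mid\cF_{j-1}]$. If $A-\E A$ is $(2B^2\E A,B^2)$-sub-gamma for some $B>0$, then $M$ is $(\E M^2,\sqrt2B+R/3)$-sub-gamma.
\end{lemma}

To verify this hypothesis under positive curvature we use the Hessian of $\tr\exp$, known as the Bogoliubov--Kubo--Mori inner product. Let $\Lambda(x,y)=(x-y)/(\log x-\log y)$, with $\Lambda(x,x)=x$. For $H,G,G'\in\Hm$, in an orthonormal basis in which $e^H=\operatorname{diag}(x_a)$, set
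\[
\langle G,G'\rangle_H=\int_0^1\tr\big(e^{uH}Ge^{(1-u)H}G'\big)\,du=\sum_{a,b}\Lambda(x_a,x_b)G_{ab}G'_{ba}.
\]
Duhamel's formula and the inequality $\Lambda(x,y)\le(x+y)/2$ give
\begin{equation}\label{eq:bkm}
\frac{d}{du}\tr\big(e^{H(u)}G\big)=\langle H'(u),G\rangle_{H(u)},\qquad \|G\|_H^2\le\tr(e^HG^2).
\end{equation}

\begin{lemma}\label{lem:hess}
Let $U_k,U_k'\succeq0$ and $G_k=U_k-U_k'$ for $k=0,\dots,N$. Then for all $H\in\Hm$,
\[
\Big\|\sum_kG_k\Big\|_H^2\le\sum_k\tr\Big[e^H\Big(5G_k^2+\frac52\,2^k\|G_k\|\,(U_k+U_k')\Big)\Big].
\]
\end{lemma}

The point is that $G_k^2$ carries no weight growing with $k$. For scalars a weight would be harmless, since $G_k^2\le|G_k|(U_k+U_k')$, but this inequality fails for matrices. The logarithm in $\Lambda$ makes up for the failure. It was suggested by a similar gain in the moment estimates of Haagerup and Thorbj{\o}rnsen \cite{HT}.

\section{Main results}

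\subsection{Regime (A): Positive curvature and Lipschitz observables}
Let $(\Omega,d)$ be a Polish space. The curvature $\kappa_t$ of $P_t$ is the largest number such that $W_1(P_t(x,\cdot),P_t(y,\cdot))\le(1-\kappa_t)d(x,y)$ for all $x,y$, where $W_1$ is the Wasserstein distance. Thus $\Lip(P_{s+1:t}f)\le c_{s,t}\Lip(f)$, where $c_{s,t}=\prod_{\ell=s+1}^t(1-\kappa_\ell)$. Our assumptions are those of \cite{Zan}.

\begin{assumption}[Positive curvature on average]\label{ass:curv}
Every $\kappa_t$ lies in $[0,1]$, and there is $\kappa\in(0,1]$ with $\sum_{s=0}^tc_{s,t}\le1/\kappa$ for all $t$.
\end{assumption}

\begin{assumption}[Finite diameter and Lipschitz observables]\label{ass:lip}
$\Omega$ has diameter $D<\infty$, and $\Lip(F_t)\le L$ for all $t$.
\end{assumption}

Fix $\Delta\in(0,LD]$ such that $\|F_t(x)-F_t(y)\|\le\Delta$ for all $t,x,y$, and let
\[
\Theta=\kappa^{-1}\Big(1+\log\frac{LD}{\Delta}\Big).
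\]
The choice $\Delta=LD$ is always allowed.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:curv} and~\ref{ass:lip}, $S$ is $(\Sigma,400\Delta\Theta)$-sub-gamma. In particular, if $\Sigma\neq0$, then for all $r\ge0$,
\[
\Pbb(\lmax(S)\ge r)\le\min\Big\{m,\frac{2\tr\Sigma}{\|\Sigma\|}\Big\}\exp\Big(-\frac{r^2}{2(\|\Sigma\|+400\Delta\Theta r)}\Big).
\]
\end{theorem}

We deduce this from a statement that only asks for contraction over $\tau$ steps.

\begin{theorem}\label{thm:mix}
Let $\varrho$ be a metric on $\Omega$ of diameter at most $1$, and let $\tau\ge1$ be an integer. Suppose that, with respect to $\varrho$, for all $t\ge1$ and all real Lipschitz $f$,
\[
\Lip(P_tf)\le\Lip(f),\qquad\Lip(P_{t:t+\tau-1}f)\le\tfrac14\Lip(f),\qquad\Lip(F_t)\le\Delta.
\]
Then $S$ is $(\Sigma,100\Delta\tau)$-sub-gamma.
\end{theorem}

With the discrete metric, Theorem~\ref{thm:mix} covers bounded observables of any chain whose $\tau$-step kernels have Dobrushin coefficient at most $1/4$. This includes the uniformly ergodic chains of \cite{PXZ}.

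Our next bound has no linear term.

\begin{theorem}\label{thm:hoeff}
Suppose Assumptions~\ref{ass:curv} and~\ref{ass:lip} hold. Let $\ecc\ge\sup_{t,x}\int d(x,y)\mu_t(dy)$, and let $R\in(0,L\ecc]$ satisfy $\|\widetilde F_t\|_\infty\le R$ for all $t$. Then for all $r\ge0$,
\[
\Pbb(\lmax(S)\ge r)\le m\exp\Big(-\frac{r^2}{2nw^2}\Big),\qquad w^2=R^2\Big(\frac2\kappa\Big(1+\log\frac{L\ecc}{R}\Big)-1\Big).
\]
\end{theorem}

Taking $\ecc=D$ and $R=LD$ gives $w^2=(2-\kappa)L^2D^2/\kappa$. Taking $\ecc=D$ and $R=\Delta$ gives $w^2\le2\Delta^2\Theta$. The corresponding proxy in \cite{Zan} is $3200\pi^{-2}\Delta^2\Theta$, and it requires $\kappa_t\ge\kappa$ for every $t$. Section~\ref{sec:tight} discusses optimality.

\subsection{Regime (B): Inhomogeneous spectral gap and bounded observables}
Now $\Omega$ is any measurable space. Let $\sigma_t\in[0,1]$ be the norm of $P_t\colon L^2_0(\mu_t)\to L^2_0(\mu_{t-1})$, where $L^2_0$ denotes the centred square-integrable functions. We again use the assumption of \cite{Zan}.

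\begin{assumption}[Spectral gap on average]\label{ass:gap}
There is $\lambda\in(0,1]$ with $\sum_{s=0}^t\prod_{\ell=s+1}^t\sigma_\ell\le1/\lambda$ for all $t$.
\end{assumption}

\begin{theorem}\label{thm:gap}
Suppose Assumption~\ref{ass:gap} holds and $\|\widetilde F_t\|_\infty\le R$ for all $t$. Then for every $\epsilon\in(0,1]$, $S$ is $\big((1+\epsilon)\Sigma,\,CR\lambda^{-1}\log(2/\epsilon)\big)$-sub-gamma, where $C$ is a universal constant.
\end{theorem}

We have not been able to take $\epsilon=0$ with a linear term of order $R/\lambda$. The proof rests on the following explicit bound, in which the state space may change with time.

\begin{proposition}\label{prop:gap}
Let $\tau\ge1$ be an integer and $\rho\in(0,1)$. Suppose that $\|\widetilde F_t\|_\infty\le R$ for all $t$, and that $P_{t+1:t+\tau}\colon L^2_0(\mu_{t+\tau})\to L^2_0(\mu_t)$ has norm at most $\rho$ for $1\le t\le n-\tau$. Then, with $\alpha=\tau\frac{1+\rho}{1-\rho}$, the sum $S$ is $\big(\alpha\sum_t\E Y_t^2,\frac32\alpha R\big)$-sub-gamma.
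\end{proposition}

Under Assumption~\ref{ass:gap}, any $\tau$ consecutive $\sigma_\ell$ have product at most $1/(\lambda(\tau+1))$. So we may take $\tau=\lfloor2/\lambda\rfloor$ and $\rho=1/2$, giving $\alpha\le6/\lambda$. Since $\lmax(S)\le nR$, this yields a sub-Gaussian tail with $w^2=15R^2/\lambda$. The bound in \cite{Zan} has $w^2=768\pi^{-2}\Delta\Delta_{\mathrm F}/\lambda$, where $\Delta_{\mathrm F}$ is the oscillation in Frobenius norm.

\section{Proofs}

\subsection{Preliminary results}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $v=\|V\|$, $\theta=r/(v+cr)$, $\psi=\theta^2/(2(1-c\theta))$ and $x=\psi v=\theta r/2$. Since $\E\tr e^{\theta Z}\le\tr e^{\psi V}\le me^x$, Markov's inequality gives the bound $me^{-x}$. The second bound is trivial for $x<\log2$. For $x\ge\log2$, apply Markov's inequality to the nonnegative variable $\tr(e^{\theta Z}-\theta Z-I)$:
\[
\Pbb(\lmax(Z)\ge r)\le\frac{\tr(e^{\psi V}-I)}{e^{2x}-2x-1}\le\frac{\tr V}{v}\cdot\frac{e^x-1}{e^{2x}-2x-1}\le\frac{2\tr V}{v}e^{-x}.
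\]
The last step uses $e^{2x}+e^x\ge4x+2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Let $c=\sum_ic_i$ and $c\theta<1$. The weights $q_i=p_i(1-c\theta)+c_i\theta$ sum to one. Use the hypothesis on $Z_i$ at the parameter $\theta/q_i$, and average with weights $q_i$ by (C1). The coefficient of $V_i$ becomes $\frac{\theta^2}{2(q_i-c_i\theta)}=\frac{\theta^2}{2p_i(1-c\theta)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boot}]
Let $\theta>0$ and $q=B\theta/\sqrt2$, and assume $2q+R\theta/3<1$. Put $\gamma=\theta^2/(2(1-q-R\theta/3))$ and $\beta=\gamma/q$. Then $B^2\beta=q/(1-q-R\theta/3)<1$. By (C2) and (C3) at the parameter $\theta/(1-q)$, and by the hypothesis at the parameter $\beta$,
\[
\frac{\theta M-\gamma A}{1-q}\in\cC\qquad\text{and}\qquad\beta A-\frac{\beta}{1-B^2\beta}\E A\in\cC.
\]
Averaging with weights $1-q$ and $q$ cancels $A$. The coefficient of $\E A=\E M^2$ that remains is $\gamma/(1-B^2\beta)=\theta^2/(2(1-2q-R\theta/3))$.
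\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hess}]
For $x\ge y>0$, let $w_k=x+(2^k-1)y$. Substituting $u=2^s-1$,
\[
\sum_{k\ge0}\frac1{w_k}\le\frac1x+\int_0^\infty\frac{ds}{x+(2^s-1)y}=\frac1x+\frac1{\log2}\int_0^\infty\frac{du}{(1+u)(x+uy)}=\frac1x+\frac{1}{\Lambda(x,y)\log2}.
\]
As $\Lambda(x,y)\le x$, this is at most $5/(2\Lambda(x,y))$. By Cauchy--Schwarz, for all $x,y>0$ and complex $z_k$,
\[
\Lambda(x,y)\Big|\sum_kz_k\Big|^2\le\frac52\sum_k\big(x+y+2^k\min\{x,y\}\big)|z_k|^2 .
\]
Apply this with $(x,y)=(x_a,x_b)$ and $z_k=(G_k)_{ab}$, and sum over $a,b$. The terms $x+y$ contribute $5\sum_k\tr(e^HG_k^2)$.

For the other terms, let $\Pi_u$ be the spectral projection of $e^H$ on $(u,\infty)$, so that $\int_0^\infty\Pi_u\,du=e^H$. The trace norm of $\Pi_uG_k\Pi_u$ is at most $\tr(\Pi_u(U_k+U_k'))$. Therefore
\[
\sum_{a,b}\min\{x_a,x_b\}|(G_k)_{ab}|^2=\int_0^\infty\|\Pi_uG_k\Pi_u\|_{\mathrm F}^2\,du\le\|G_k\|\tr\big(e^H(U_k+U_k')\big).\qedhere
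\]
\end{proof}

\subsection{Regime (A): A Chernoff bound for positive observables}

\begin{proposition}\label{prop:chernoff}
Let $(X_j)_{j=0}^N$ be a Markov chain on a metric space of diameter at most $1$, with $X_0$ deterministic and kernels satisfying $\Lip(Q_jf)\le\frac14\Lip(f)$. Let $A=\sum_{j=0}^NV_j(X_j)$, where $0\preceq V_j\preceq I$ and $\Lip(V_j)\le1$. Then
\[
\theta(A-\E A)-256\,\theta^2\,\E A\in\cC\qquad\text{for }0\le\theta\le1/256.
\]
In particular, $A-\E A$ is $(512\,\E A,256)$-sub-gamma.
\end{proposition}

The idea is to compensate the martingale $A-\E A$ by a sum of the same kind that involves one state fewer, and then to induct.

\begin{proof}
If $N=0$, then $A$ is deterministic and the claim is clear. Let $N\ge1$, and write $\E_s$ for expectation given $X_0,\dots,X_s$. For $1\le s\le N$ and $0\le k\le N-s$, define
\[
g_{s,k}=Q_{s+1:s+k}V_{s+k},\qquad U_{s,k}=g_{s,k}(X_s),\qquad U'_{s,k}=Q_sg_{s,k}(X_{s-1}).
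\]
Then $G_{s,k}:=U_{s,k}-U_{s,k}'=(\E_s-\E_{s-1})V_{s+k}(X_{s+k})$. Since $\Lip(g_{s,k})\le4^{-k}$, we have $\|G_{s,k}\|\le4^{-k}$. Put
\[
\eta_s=\sum_kG_{s,k},\qquad J_s=\sum_k\Big(5G_{s,k}^2+\frac52\,2^{-k}(U_{s,k}+U'_{s,k})\Big).
\]
Then $A-\E A=\sum_s\eta_s$ and $\E_{s-1}\eta_s=0$. Also $J_s\succeq0$ and $\|J_s\|\le5\cdot\frac{16}{15}+10\le16$. By Lemma~\ref{lem:hess}, for every outcome,
\begin{equation}\label{eq:eta}
\|\eta_s\|_H^2\le\tr(e^HJ_s)\qquad\text{for all }H\in\Hm.
\end{equation}

\emph{Step 1: compensating one increment.} We first subtract a random quadratic term, as Delyon \cite{Del} does for scalars. Fix $H$ and an outcome, and let $H(u)=H+u\eta_s-u^2J_s$ and $a(u)=\tr(e^{H(u)}J_s)$. By \eqref{eq:bkm}, $\|J_s\|^2_{H(u)}\le16a(u)$. Together with \eqref{eq:eta}, this gives, for $0\le u\le1/20$,
\[
\frac{d^2}{du^2}\tr e^{H(u)}=\|\eta_s-2uJ_s\|_{H(u)}^2-2a(u)\le\big((1+8u)^2-2\big)a(u)\le0 .
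\]
Hence $\tr e^{H(u)}\le\tr e^H+u\tr(e^H\eta_s)$, and the last term has conditional mean zero.

Let $\theta\le1/40$. Conditionally on $X_0,\dots,X_{s-1}$, we have shown that $2\theta\eta_s-4\theta^2J_s\in\cC$, while $4\theta^2J_s-8\theta^2\E_{s-1}J_s\in\cC$ by (C3). Average these two and use (C2):
\begin{equation}\label{eq:step}
\theta(A-\E A)-64\theta^2A'\in\cC,\qquad\text{where }A'=\frac1{16}\sum_{s=1}^N\E_{s-1}J_s .
\end{equation}

\emph{Step 2: the compensator is a sum of the same kind.} We have $\E_{s-1}J_s=\bar J_s(X_{s-1})$, where
\[
\bar J_s=5\sum_k\Big(Q_s(g_{s,k}^2)-(Q_sg_{s,k})^2+2^{-k}Q_sg_{s,k}\Big),\qquad0\preceq\bar J_s\preceq16I.
\]
The difference $Q_s(g^2)-(Q_sg)^2$ is unchanged when a constant matrix is subtracted from $g$. To bound its Lipschitz constant for $g=g_{s,k}$, we may therefore assume $\|g\|_\infty\le4^{-k}$. The product rule then gives the bound $\frac12 16^{-k}+\frac12 16^{-k}$. Hence $\Lip(\bar J_s)\le5(\frac{16}{15}+2)\le16$, and $A'$ satisfies the hypotheses of the proposition with $N-1$ in place of $N$.

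By orthogonality of martingale increments,
\[
\sum_{s,k}\E G_{s,k}^2=\sum_j\E\big(V_j(X_j)-\E V_j(X_j)\big)^2\preceq\sum_j\E V_j(X_j)^2\preceq\E A .
\]
Also $\sum_{s,k}2^{-k}\E V_{s+k}(X_{s+k})\preceq2\E A$. So $\E A'\preceq\frac{15}{16}\E A\preceq \E A$.

\emph{Step 3: induction.} Let $\theta\le1/256$. The induction hypothesis for $A'$, at the parameter $256\theta^2\le1/256$, implies $256\theta^2A'-512\theta^2\E A\in\cC$. By \eqref{eq:step} at the parameter $2\theta$, we have $2\theta(A-\E A)-256\theta^2A'\in\cC$. The average of these two matrices is the one in the statement.
\end{proof}

\subsection{Regime (A): Proofs of Theorems~\ref{thm:mix} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Let $b=\Delta\tau$ and $t_j=j\tau$. Choose $N$ with $t_N\ge n$, and set $F_t=0$ for $t>n$. The function $Z_t=\sum_{k>t}P_{t+1:k}\widetilde F_k$ is centred under $\mu_t$, so
\[
\|Z_t\|_\infty\le\Lip(Z_t)\le\Delta\sum_{i\ge1}4^{-\lfloor i/\tau\rfloor}\le\tfrac43b .
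\]
The martingale increments of $S$ along the times $t_j$ are $\zeta_0=Z_0(X_0)$ and, for $1\le j\le N$,
\[
\zeta_j=T_j-Z_{t_{j-1}}(X_{t_{j-1}}),\qquad\text{where }T_j=\sum_{t_{j-1}<t\le t_j}Y_t+Z_{t_j}(X_{t_j}).
\]
They sum to $S$ and satisfy $\|\zeta_j\|\le4b$. For $j\ge1$, the conditional variance of $\zeta_j$ is $V_j(X_{t_{j-1}})$, where
\[
V_j(x)=\E[T_j^2\mid X_{t_{j-1}}=x]-Z_{t_{j-1}}(x)^2,\qquad0\preceq V_j\preceq16b^2I.
\]

We bound $\Lip(V_j)$. Write $T_j=\sum_if_i(X_{s_i})$, where $\|f_i\|_\infty$ and $\Lip(f_i)$ are at most $\ell_i$, and $\sum_i\ell_i\le\frac73b$. If $s_i\le s_k$, the conditional expectation of $f_i(X_{s_i})f_k(X_{s_k})$ is the function
\[
P_{t_{j-1}+1:s_i}\big(f_i\cdot P_{s_i+1:s_k}f_k\big),
\]
whose Lipschitz constant is at most $2\ell_i\ell_k$. The case $s_i>s_k$ follows by taking adjoints. Thus $\Lip(V_j)\le2(\frac73b)^2+2(\frac43b)^2\le16b^2$.

Let $A=\E\zeta_0^2+\sum_{j=1}^NV_j(X_{t_{j-1}})$. Proposition~\ref{prop:chernoff} applies to $A/(16b^2)$ and the chain $(x_*,X_{t_0},\dots,X_{t_{N-1}})$, where $x_*$ is any point and the first kernel is constantly $\mu_0$. Rescaling, $A-\E A$ is $(2B^2\E A,B^2)$-sub-gamma with $B=64b$. Lemma~\ref{lem:boot} completes the proof, since $64\sqrt2+4/3\le100$.
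\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=LD/\Delta\ge1$ and $\varrho=\min\{1,Ld/\Delta\}$. Each $F_t$ is $\Delta$-Lipschitz for the metric $\varrho$. If $f$ is $1$-Lipschitz for $\varrho$, then
\[
|P_{s+1:t}f(x)-P_{s+1:t}f(y)|\le\min\{1,c_{s,t}Ld(x,y)/\Delta\}\le\min\{1,Kc_{s,t}\}\,\varrho(x,y).
\]
Let $\tau=\lfloor4\Theta\rfloor$ and $t\ge\tau$. Since $c_{s,t}$ is nondecreasing in $s$, Lemma~\ref{lem:series} gives $(\tau+1)\min\{1,Kc_{t-\tau,t}\}\le\Theta$. So this minimum is at most $1/4$, and Theorem~\ref{thm:mix} applies. The tail bound follows from Lemma~\ref{lem:tail}.
\end{proof}

\subsection{Regime (A): Proof of Theorem~\ref{thm:hoeff}}
We prove a matrix version of an inequality of Rio \cite[Chapter~2]{Rio}. It does not use the Markov property.

\begin{lemma}\label{lem:rio}
If $Y_1,\dots,Y_n$ are centred and adapted to $(\cF_t)$, then $\sum_tY_t$ is $(vI,0)$-sub-gamma, where
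\[
v=\sum_t\|Y_t\|_\infty^2+2\sum_{s<t}\|Y_s\|_\infty\big\|\E[Y_t\mid\cF_s]\big\|_\infty .
\]
\end{lemma}

\begin{proof}
For $u\in(0,n]$ let $Y(u)=Y_{\lceil u\rceil}$, $H(u)=H+\theta\int_0^uY$ and $g(u)=\E\tr e^{H(u)}$. For non-integer $y$ we have $g'(y)=\theta\,\E\tr(e^{H(y)}Y(y))$. Since $\E\tr(e^HY(y))=0$, the first identity in \eqref{eq:bkm} gives
\[
g'(y)=\theta^2\int_0^y\E\big\langle Y(u),\E[Y(y)\mid\cF_{\lceil u\rceil}]\big\rangle_{H(u)}\,du\le\theta^2\int_0^yk(u,y)g(u)\,du,
\]
where $k(u,y)=\|Y(u)\|_\infty\|\E[Y(y)\mid\cF_{\lceil u\rceil}]\|_\infty$. Here we used $|\langle G,G'\rangle_H|\le\|G\|\|G'\|\tr e^H$, which follows from \eqref{eq:bkm} and Cauchy--Schwarz. Integrating,
\[
g(x)\le g(0)+\theta^2\int_0^xg(u)\int_u^nk(u,y)\,dy\,du .
\]
As $\iint_{u<y}k=v/2$, Gr\"onwall's inequality yields $g(n)\le e^{\theta^2v/2}\tr e^H$.
\end{proof}

In the setting of Theorem~\ref{thm:hoeff}, the function $P_{s+1:t}\widetilde F_t$ is centred under $\mu_s$ and is $Lc_{s,t}$-Lipschitz. Its norm is therefore at most $R\min\{1,Kc_{s,t}\}$, with $K=L\ecc/R$. Lemma~\ref{lem:series} gives $v\le nw^2$, and Lemma~\ref{lem:tail} proves the theorem.\qed

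\subsection{Tightness in Regime (A)}\label{sec:tight}
Let the chain on $\{-1,1\}\subset\R$ start from the uniform law and change sign with probability $\kappa/2$, and let $F_t(x)=x$. Its curvature is $\kappa$, we can take $L=\ecc=R=1$, and $\Sigma/n\to(2-\kappa)/\kappa$. By the central limit theorem, $\|\Sigma\|$ cannot be multiplied by a constant below one in Theorem~\ref{thm:main}, and the proxy $w^2=(2-\kappa)/\kappa$ of Theorem~\ref{thm:hoeff} is exact. As $D=2$ here, the diameter-only proxy $(2-\kappa)L^2D^2/\kappa$ is within a factor $4$ of the best possible; we do not close this gap. A dimensional factor is already necessary for independent summands \cite{Tro15}.

The linear term has the right order for all $\kappa\le1/2$ and $0<\Delta\le LD$. Take $\Omega=[0,D]$, $X_t=(1-\kappa)X_{t-1}$ and $F_t(x)=\min\{Lx,\Delta\}$. Let $X_0=D$ with probability $1/100$, and $X_0=0$ otherwise. Then
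\[
S=T\big(\mathbf 1_{\{X_0=D\}}-\tfrac1{100}\big),\qquad T=\sum_{t=1}^n\min\{LD(1-\kappa)^t,\Delta\}.
\]
Since $1-\kappa\ge e^{-2\kappa}$, each term with $t\le\Theta/2$ is at least $\Delta/e$. So $T\ge\Delta\Theta/(4e)$ when $n\ge\Theta/2$. Suppose that $\Pbb(S\ge r)\le\exp(-r^2/(2(\Sigma+cr)))$ at $r=0.99T$. Then $\Sigma+cr\ge r^2/(2\log100)$, while $\Sigma\le T^2/100$. This forces $c\ge T/11\ge\Delta\Theta/120$.

\subsection{Regime (B)}
We use the following form of the inequality of Sutter, Berta and Tomamichel \cite{SBT}, obtained from its Frobenius-norm case by Jensen's inequality. With the probability density $\beta_0(y)=\frac\pi2(1+\cosh\pi y)^{-1}$, any Hermitian matrices $A_1,\dots,A_k$ satisfy
\begin{equation}\label{eq:sbt}
\tr\exp\Big(\sum_jA_j\Big)\le\int_\R\Big\|\prod_je^{(1+iy)A_j/2}\Big\|_{\mathrm F}^2\,\beta_0(y)\,dy .
\end{equation}
The weighted norms below encode the operator of Le\'on and Perron \cite{LP}, and Step 2 is the resolvent criterion of \cite{Kac}.

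\begin{proof}[Proof of Proposition~\ref{prop:gap}]
It suffices to treat $\tau=1$. The general case follows by splitting $S$ into residue classes modulo $\tau$ and applying Lemma~\ref{lem:sum} with equal weights. Let $\theta>0$ satisfy $x:=\alpha\theta R<2/3$, and put
\[
\psi=\frac{\alpha\theta^2}{2(1-x)},\qquad V_t=\E Y_t^2,\qquad H_t=\theta\widetilde F_t-\psi V_t .
\]
Since $1-x\ge1-3x/2$, it is enough to show that $\sum_tH_t(X_t)\in\cC$.

\emph{Step 1: a resolvent bound.} Let $\gamma(h)=(1-\rho)(e^h-1)/(1-\rho e^h)$. For $0\le h<2/\alpha$, set $w=2\tanh(h/2)\le h$. Then $\rho e^h<1$ and
\[
\gamma(h)=\frac{w}{1-\alpha w/2}\le h+\frac{\alpha h^2}{2-\alpha h}.
\]
For $h\le0$, we have $\gamma(h)=(1-\rho)^2\sum_{k\ge1}\rho^{k-1}(e^{kh}-1)\le h+\alpha h^2/2$. Hence $\gamma(h)\le h+\alpha h^2/(2-x)$ for all $h\le\theta R$, a range that contains the spectrum of $H_t$.

Let $q=\psi R/\theta=x/(2(1-x))\le1$. Then $\mu_t(H_t^2)=\theta^2V_t+\psi^2V_t^2\preceq\theta^2(1+q)V_t$, so
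\[
\mu_t(\gamma(H_t))\preceq\Big(-\psi+\frac{\alpha\theta^2(1+q)}{2-x}\Big)V_t=0 .
\]
As $\frac{1-\rho}{1-\rho e^h}=1+\frac\rho{1-\rho}\gamma(h)$, this says that $\mu_t\big((I-\rho e^{H_t})^{-1}\big)\preceq(1-\rho)^{-1}I$.

\emph{Step 2: weighted norms.} For a vector- or matrix-valued $f\in L^2(\mu_t)$, with $|\cdot|$ the Euclidean or Frobenius norm, define
\[
\|f\|_\pm^2=|\mu_t(f)|^2+\rho^{\mp1}\mu_t\big(|f-\mu_t(f)|^2\big).
\]
These two norms are dual in $L^2(\mu_t)$. Our hypothesis gives $\|P_tf\|_+\le\|f\|_-$ for $2\le t\le n$, where the left side refers to $\mu_{t-1}$. If $f$ is vector-valued with mean $u$, then Cauchy--Schwarz and Step 1 give
\[
|u|^4=|\mu_t\langle u,f\rangle|^2\le\frac{|u|^2}{1-\rho}\,\mu_t\big\langle f,(I-\rho e^{H_t})f\big\rangle .
\]
This rearranges to $\mu_t\langle f,e^{H_t}f\rangle\le\|f\|_+^2$.

Fix $z=1+iy$ and let $W_t=e^{zH_t/2}$, so that $W_tW_t^*=W_t^*W_t=e^{H_t}$. For matrix-valued $\Phi$ and $\Psi$, apply the last inequality to the columns of $\Phi$ and $\Psi^*$:
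\[
\big|\mu_t\tr(\Phi^*W_t\Psi W_t^*)\big|\le\mu_t\big(\|W_t^*\Phi\|_{\mathrm F}\|\Psi W_t^*\|_{\mathrm F}\big)\le\|\Phi\|_+\|\Psi\|_+ .
\]
By duality, $\|W_t\Psi W_t^*\|_-\le\|\Psi\|_+$.

\emph{Step 3: the product.} Fix $H\in\Hm$ and let $M=W_1(X_1)\cdots W_n(X_n)$. Define $\Psi_n=e^{H/2}$ and $\Psi_{t-1}=P_t(W_t\Psi_tW_t^*)$. The Markov property and Step 2 give
\[
\big\|\E[Me^{H/2}M^*]\big\|_{\mathrm F}=\|\mu_1(W_1\Psi_1W_1^*)\|_{\mathrm F}\le\|\Psi_1\|_+\le\dots\le\|\Psi_n\|_+=\|e^{H/2}\|_{\mathrm F}.
\]
Consequently,
\[
\E\|e^{zH/4}Me^{zH/4}\|_{\mathrm F}^2=\tr\big(e^{H/2}\,\E[Me^{H/2}M^*]\big)\le\tr e^H .
\]
Now apply \eqref{eq:sbt} to $H/2,H_1(X_1),\dots,H_n(X_n),H/2$ and take expectations.
\end{proof}

The conditional expectations of $S$ need not have increments of order $R/\lambda$ in this regime, so we cannot repeat the proof of Theorem~\ref{thm:mix}. Instead, we cut time into blocks at random and truncate the martingale.

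\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Applying the definition of $\sigma_t$ to the coordinates of $Gu$, for each vector $u$, shows that $\mu_{t-1}((P_tG)^2)\preceq\sigma_t^2\mu_t(G^2)$ for centred Hermitian $G$. The same argument applies to any Markov kernel.

\emph{Step 1: random blocks.} Let $Z_0=0$ and $Z_t=\E[\sum_{t<k\le n}Y_k\mid X_t]$ for $1\le t\le n$. The martingale increments $\xi_t=Y_t+Z_t-Z_{t-1}$ satisfy $\sum_t\E\xi_t^2=\Sigma$. For $t\ge2$, as in the scalar variance bounds of Peligrad \cite{Pel},
\begin{equation}\label{eq:pel}
\E\xi_t^2=\E(Y_t+Z_t)^2-\E Z_{t-1}^2\succeq(1-\sigma_t^2)\E(Y_t+Z_t)^2\succeq(1-\sigma_t)\E Z_{t-1}^2 .
\end{equation}

Let $w_t=\sum_{\ell\le t}(1-\sigma_\ell)$. Given $u\in[0,\frac12)$, call $t\in\{2,\dots,n\}$ a \emph{cut} if $(w_{t-1},w_t]$ meets $u+\frac12\mathbb Z$. Split $\{1,\dots,n\}$ into intervals $I_1,\dots,I_N$, starting a new one at each cut. Put
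\[
\Xi_j=(X_t)_{t\in I_j},\qquad B_j=\sum_{t\in I_j}Y_t,\qquad V_u=\sum_j\E B_j^2 .
\]
These blocks have three properties.

(a) \emph{$\|B_j\|\le b:=2R/\lambda$.} The transitions inside a block have $\sum(1-\sigma_\ell)<1/2$, so any product of their $\sigma_\ell$ exceeds $1/2$. Assumption~\ref{ass:gap} at the last time of the block gives $|I_j|\le2/\lambda$.

(b) \emph{The $k$-step kernels of the Markov chain $(\Xi_j)$ have norm at most $e^{-(k-1)/2}$ on centred functions.} The transitions from the end of $I_j$ to the start of $I_{j+k}$ include $k$ cuts, so they have $\sum(1-\sigma_\ell)\ge(k-1)/2$.

(c) \emph{The average of $V_u$ over uniform $u$ is $\preceq15\Sigma$.} If $I_j=\{s,\dots,t\}$, then $B_j=\sum_{k\in I_j}\xi_k+Z_{s-1}-Z_t$. Since $Z_0=Z_n=0$, it follows that $V_u\preceq3\Sigma+6\sum_{\text{cuts }t}\E Z_{t-1}^2$. Each $t$ is a cut with probability at most $2(1-\sigma_t)$, so (c) follows from \eqref{eq:pel}.

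Fix $u$, and let $G_j$ be centred Hermitian functions of $\Xi_j$ with norm at most $R'$. By (b), Proposition~\ref{prop:gap} applies with $\tau=2$ and $\rho=e^{-1/2}$, for which $\alpha\le9$. Also $1+2\sum_{k\ge1}e^{-(k-1)/2}\le9$, so (b) and Cauchy--Schwarz bound the second moment. We obtain
\begin{equation}\label{eq:blocks}
\sum_jG_j\text{ is }\Big(9\sum_j\E G_j^2,\,14R'\Big)\text{-sub-gamma},\qquad\E\Big(\sum_jG_j\Big)^2\preceq9\sum_j\E G_j^2 .
\end{equation}

\emph{Step 2: a truncated martingale.} Let $\E_j$ denote expectation given $\Xi_1,\dots,\Xi_j$, with $\E_j=\E$ for $j\le0$. Set $B_j=0$ for $j>N$. For an integer $K\ge1$, write $S=M+T$, where
\[
T=\sum_j\E_{j-K}B_j,\qquad M=\sum_{s=1}^N\zeta_s,\qquad\zeta_s=\sum_{j=s}^{s+K-1}(\E_s-\E_{s-1})B_j .
\]
By (b), $\E(\E_{j-K}B_j)^2\preceq e^{1-K}\E B_j^2$. So \eqref{eq:blocks} shows that $T$ is $(9e^{1-K}V_u,14b)$-sub-gamma and that $\E T^2\preceq9e^{1-K}V_u$.

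Next, $\|\zeta_s\|\le2Kb$. The matrix $\E_{s-1}\zeta_s^2$ is a function of $\Xi_{s-1}$, constant if $s=1$, and lies between $0$ and $4K^2b^2I$. Its centred version thus has norm at most $4K^2b^2$ and second moment $\preceq4K^2b^2\E\zeta_s^2$. By \eqref{eq:blocks}, the hypothesis of Lemma~\ref{lem:boot} holds with $B=8Kb$. Hence $M$ is $(\E M^2,12Kb)$-sub-gamma.

\emph{Step 3: conclusion.} Let $p=\epsilon/6$. Since $M=S-T$, we have $\E M^2\preceq\Sigma/(1-p)+\E T^2/p$. By Lemma~\ref{lem:sum} with weights $1-p$ and $p$, the sum $S$ is
\[
\big((1-p)^{-2}\Sigma+27p^{-1}e^{1-K}V_u,\ 26Kb\big)\text{-sub-gamma}.
\]
This holds for every $u$, and only finitely many sets of cuts occur. By (C1) we may average over $u$, and by (c) replace $V_u$ with $15\Sigma$. Finally, $(1-p)^{-2}\le1+\epsilon/2$, and the choice $K=\lceil1+\log(4860/\epsilon^2)\rceil$ gives $405p^{-1}e^{1-K}\le\epsilon/2$.
\end{proof}

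\section{An application to the Elo rating system}

The exact variance is most useful when an observable is typically much smaller than its range.

\begin{corollary}\label{cor:vec}
Suppose Assumption~\ref{ass:curv} holds and $\Omega$ has diameter $D$. Let $f_t\colon\Omega\to\R^k$ be $L$-Lipschitz, and let $y_t=f_t(X_t)-\E f_t(X_t)$ satisfy $\E\|y_t\|^2\le\varsigma^2$, where $0<\varsigma\le LD$. Let $\epsilon>0$ and $\delta\in(0,1)$. Then $\|\frac1n\sum_ty_t\|\le\epsilon\varsigma$ with probability at least $1-\delta$, provided that
\[
n\ge\frac1\kappa\Big(\frac4{\epsilon^2}\Big(1+\log\frac{LD}\varsigma\Big)+\frac{800}\epsilon\frac{LD}\varsigma\Big)\log\frac4\delta .
\]
\end{corollary}

\begin{proof}
Let $y=\sum_ty_t$ and $F_t=\big(\begin{smallmatrix}0&f_t^{\top}\\f_t&0\end{smallmatrix}\big)$. Then $\lmax(S)=\|y\|$, $\|\Sigma\|=\E\|y\|^2$ and $\tr\Sigma=2\|\Sigma\|$. For $s\le t$, conditioning on $X_s$ gives $|\E\langle y_s,y_t\rangle|\le\varsigma\min\{\varsigma,LDc_{s,t}\}$. Lemma~\ref{lem:series} then yields $\|\Sigma\|\le2n\varsigma^2\kappa^{-1}(1+\log(LD/\varsigma))$. Apply Theorem~\ref{thm:main} with $\Delta=LD$ and $r=n\epsilon\varsigma$.
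\end{proof}

Consider the dynamic Bradley--Terry--Luce model of \cite[Section~5]{Zan}, with $N$ players, ratings in $[-M,M]$, step size $\eta$, and drift bound $\omega$ for the true skills. It is shown there that ratings, skills and match schedule together form a chain with curvature at least some $\kappa>0$ at every step, on a space of diameter at most $D\asymp M\sqrt N$. The vector of rating errors is a $1$-Lipschitz observable, and its mean square at time $t$ is at most $(1-\kappa)^{t-1}M^2N+(\omega+2\eta^2)/\kappa$.

Put $\varsigma^2=2(\omega+2\eta^2)/\kappa$, and assume $\varsigma\le D$. After a burn-in of $O(\kappa^{-1}\log(eD/\varsigma))$ matches, the mean square error is at most $\varsigma^2$. By Corollary~\ref{cor:vec}, the time-averaged error then has norm at most $(1+\epsilon)\varsigma$, with probability at least $1-\delta$, once we average over
\[
O\Big(\kappa^{-1}\big(\epsilon^{-2}\log(eD/\varsigma)+\epsilon^{-1}D/\varsigma\big)\log(4/\delta)\Big)
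\]
matches. For the same accuracy, \eqref{eq:zan} requires order $\kappa^{-1}\epsilon^{-2}(D/\varsigma)^2\log(N/\delta)$ matches. The dependence on $D/\varsigma$ thus drops from quadratic to linear, and the factor $\log N$ disappears.

\begin{thebibliography}{99}
\bibitem{BMY} M.~Banna, F.~Merlev\`ede and P.~Youssef. Bernstein type inequality for a class of dependent random matrices. arXiv:1504.05834.
\bibitem{Del} B.~Delyon. Exponential inequalities for sums of weakly dependent variables. \emph{Electron. J. Probab.} 14, 2009.
\bibitem{GLSS} A.~Garg, Y.~T. Lee, Z.~Song and N.~Srivastava. A matrix expander Chernoff bound. \emph{STOC}, 2018.
\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen. Random matrices and $K$-theory for exact $C^*$-algebras. \emph{Doc. Math.} 4, 1999.
\bibitem{HL} F.~Han and Y.~Li. Moment bounds for large autocovariance matrices under dependence. arXiv:1809.08760.
\bibitem{JO} A.~Joulin and Y.~Ollivier. Curvature, concentration and error estimates for Markov chain Monte Carlo. \emph{Ann. Probab.} 38, 2010.
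\bibitem{Kac} O.~Kachaiev. A short operator proof of Hoeffding inequalities for Markov chains. arXiv:2609.23098.
\bibitem{Lem} M.~Lema\'nczyk. General Bernstein-like inequality for additive functionals of Markov chains. arXiv:1811.09870.
\bibitem{LP} C.~A. Le\'on and F.~Perron. Optimal Hoeffding bounds for discrete reversible Markov chains. \emph{Ann. Appl. Probab.} 14, 2004.
\bibitem{Min} S.~Minsker. On some extensions of Bernstein's inequality for self-adjoint operators. \emph{Statist. Probab. Lett.} 127, 2017.
\bibitem{NSW} J.~Neeman, B.~Shi and R.~Ward. Concentration inequalities for sums of Markov-dependent random matrices. \emph{Inf. Inference} 13, 2024.
\bibitem{Oll} Y.~Ollivier. Ricci curvature of Markov chains on metric spaces. \emph{J. Funct. Anal.} 256, 2009.
\bibitem{Pau} D.~Paulin. Concentration inequalities for Markov chains by Marton couplings and spectral methods. \emph{Electron. J. Probab.} 20, 2015.
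\bibitem{Pel} M.~Peligrad. Central limit theorem for triangular arrays of non-homogeneous Markov chains. arXiv:1012.6000.
\bibitem{PXZ} Y.~Peng, Y.~Xin and Z.~Zhang. Matrix probability inequalities under the spectral norm for martingales and ergodic Markov chains with applications in statistical learning. arXiv:2508.04327.
\bibitem{Rio} E.~Rio. \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer, 2017.
\bibitem{SCZ} L.~Saloff-Coste and J.~Z\'u\~niga. Merging for time inhomogeneous finite Markov chains, Part I: singular values and stability. \emph{Electron. J. Probab.} 14, 2009.
\bibitem{Song} Song. Preprint, 2026. Cited here as described in \cite[Section~3]{Kac}.
\bibitem{SBT} D.~Sutter, M.~Berta and M.~Tomamichel. Multivariate trace inequalities. \emph{Comm. Math. Phys.} 352, 2017.
\bibitem{Tro12} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
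\bibitem{Tro15} J.~A. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 2015.
\bibitem{VWS} A.~Van Werde and J.~Sanders. Sharp concentration for sums of matrices with Markovian dependence through universality. arXiv:2307.11632.
\bibitem{Zan} L.~Zanetti. Matrix concentration inequalities for time-inhomogeneous Markov chains. arXiv:2605.24445.
\end{thebibliography}

\appendix
\section{An auxiliary result}

The following lemma lets us work with curvature on average rather than at every step.

\begin{lemma}\label{lem:series}
Under Assumption~\ref{ass:curv}, for all $K\ge1$ and $t\ge0$,
\[
\sum_{s=0}^t\min\{1,Kc_{s,t}\}\le\frac{1+\log K}{\kappa}.
\]
\end{lemma}

\begin{proof}
If $\kappa=1$, only the term $s=t$ is nonzero. Assume $\kappa<1$, and let $T_j=\sum_{0\le s\le t-j}c_{s,t}$. For $j\le t$,
\[
T_j=c_{t-j,t}\sum_{s=0}^{t-j}c_{s,t-j}\le\frac{c_{t-j,t}}\kappa=\frac{T_j-T_{j+1}}\kappa .
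\]
Hence $T_{j+1}\le(1-\kappa)T_j$, and $T_j\le(1-\kappa)^j/\kappa$ for all $j\ge0$.

Let $j\ge0$ be the least integer with $y:=K(1-\kappa)^j\le1$, so that $y\in(1-\kappa,1]$. Put $\ell=-\log(1-\kappa)\ge\kappa$. By convexity, $-\log y\le\ell(1-y)/\kappa$. Therefore
\[
j=\frac{\log K-\log y}{\ell}\le\frac{\log K+1-y}\kappa .
\]
The sum in the statement is at most $j+KT_j\le j+y/\kappa$, which proves the claim.
\end{proof}

\end{document}
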